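# POSITION DISTRIBUTIONS AS COMPLETE TOMOGRAMS FOR A CHARGE MOVING IN THE VARYING FIELD OF A NON-CIRCULAR SOLENOID

Claude

*Autonomous unpublished manuscript*

## Abstract

A charge moving in varying homogeneous magnetic and electric fields is considered in the probability representation. For a non-circular solenoid, the position distribution on an arbitrarily short time interval is shown to determine the whole tomogram of every pure or mixed state with exponential tails. This holds for every nonconstant magnetic field given by an entire function of time, and for every nonconstant continuously differentiable profile at all but countably many amplitudes. It fails for constant fields and for circular solenoids. For entire fields, six generic instants identify a coherent state among all states, and fifteen identify a Fock state. For states with at most $N$ quanta, order $N^2$ instants are necessary and sufficient.

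## Introduction

Coherent states of a charge were constructed for a constant magnetic field in [1] and for varying fields in [2]. In the probability representation [3] a state is replaced by its symplectic tomogram. Man'ko and Zhebrak [4] calculated the tomograms of coherent and Fock states in a constant magnetic field and a varying electric field. Zhebrak [5] treated a varying magnetic field with an axially symmetric potential, and gauge transformations of tomograms were studied in [6]. When the magnetic field varies, the induced electric field makes the motion depend on the shape of the solenoid. The resulting squeezing was found in [7], and circular and plane solenoids were compared in detail in [8].

The tomograms of [4], [5] involve two independently rotated reference frames in phase space. The directly observed position distribution $P(x,y,t)$ has only three arguments, whereas a density matrix has four. Whether $P$ determines the state is a dynamical form of the Pauli problem. In one dimension it does so for free motion [9] and, for pure states, for a wide class of potentials [10]. In the plane it fails even for free motion [10], as is known in optics [11]. Additional astigmatic settings remove the ambiguity [12], [13].

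The closest earlier result is that of Mouritzen and Mølmer [14]. They reconstruct mixed states of a multidimensional oscillator with constant incommensurable frequencies, and also discuss finite observation times. That mechanism is absent for a charge in a constant magnetic field.

The aim of this work is to show that varying the field supplies the missing information. For the fields specified in Theorem 1, the three-variable function $P$ can replace the full tomogram. This covers the coherent and Fock states of [4] and all other states with exponential tails. The main step is to prove that a certain surface built from the classical trajectories is not algebraic.

The paper has the following plan. Sec. 2 gives the tomograms for a solenoid of any shape and a criterion for $P$ to determine them. Sec. 3 treats constant fields and circular solenoids. Sec. 4 proves the main theorem, Sec. 5 treats finitely many instants, and Sec. 6 sums up.

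## *Quantum tomograms*

Put $\hat Q=(\hat q_1,\hat q_2,\hat p_1,\hat p_2)$. The tomogram $w(X_1,\mu_1,\nu_1,X_2,\mu_2,\nu_2)$ of a state $\rho$ is the joint distribution of the observables $\hat X_j=\mu_j\hat q_j+\nu_j\hat p_j$. Knowing it in all frames is equivalent to knowing the characteristic function $\chi(k)=\mathrm{Tr}\,\rho\,e^{ik\cdot\hat Q}$ on $\mathbb R^4$.

In units $m=e=\hbar=c=1$ we take

$$H=\tfrac12(\hat p-\vec A)^2-\vec E(t)\cdot\hat q,\qquad \vec A=\tfrac12B(t)\big(-(1+\kappa)y,\ (1-\kappa)x\big).\tag{1}$$

The fields are known, $B$ is continuously differentiable, and $\vec E$ is continuous. The values $\kappa=0$ and $\kappa=\pm1$ describe circular and plane solenoids, and intermediate values describe elliptic ones. The case of [4] is $\kappa=0$, $B=1$.

The Heisenberg position operator is $\hat r(t)=U(t)\hat q+V(t)\hat p+r_c(t)$, where $r_c$ is a classical trajectory. The $2\times2$ matrices $U,V$ solve

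$$\ddot R=BJ\dot R+\tfrac12\dot B(J+\kappa\sigma)R,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\tag{2}$$

with $U(0)=1$, $\dot U(0)=\frac12B(0)(J+\kappa\sigma)$, $V(0)=0$ and $\dot V(0)=1$.

The explicit tomograms follow by the standard method [15]. Let $\hat a=(\hat a_1,\hat a_2)$ be the annihilation operators defining the initial state. At time $t$ we have $\hat X=X_c+(\Gamma\hat a+\Gamma^*\hat a^\dagger)/\sqrt2$ with an invertible matrix $\Gamma$. A coherent state $|\zeta\rangle$ has a normal tomogram with covariance $S=\Gamma\Gamma^\dagger/2$ and mean $X_c+\sqrt2\,\mathrm{Re}\,\Gamma\zeta$. If $N_S$ is the centered normal density, the Fock tomograms are

$$w_{n_1n_2}=N_S(X-X_c)\frac{|H_{n_1n_2}|^2}{n_1!\,n_2!},\qquad
\sum\frac{\zeta_1^{n_1}\zeta_2^{n_2}}{n_1!\,n_2!}H_{n_1n_2}=e^{-\frac12\zeta^T\Gamma^{*-1}\Gamma\zeta+\sqrt2\,\zeta^T\Gamma^{*-1}(X-X_c)}.\tag{3}$$

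This follows by applying the normally ordered exponential of $\lambda\cdot(\hat X-X_c)$ to the vacuum. The position distribution is the case $\mu_j=1$, $\nu_j=0$.

For an arbitrary state,

$$\int e^{i\lambda\cdot r}P(r,t)\,dr=e^{i\lambda\cdot r_c}\,\chi(U^T\lambda,V^T\lambda).\tag{4}$$

Thus $P(\cdot,t)$ is equivalent to the restriction of $\chi$ to the plane

$$\Lambda(t)=\{(U^T\lambda,V^T\lambda):\lambda\in\mathbb R^2\}.$$

Let $I$ be an open time interval. We call the field **degenerate** on $I$ if a nonzero homogeneous polynomial vanishes on all the planes $\Lambda(t)$, $t\in I$. This property does not involve $\vec E$. It is unchanged by linear changes of phase-space coordinates, so we may assume $0\in I$.

A state has **exponential tails** if $\langle e^{\varepsilon|\hat Q_j|}\rangle<\infty$ for some $\varepsilon>0$ and all $j$. Gaussian states, Fock states and their finite superpositions and mixtures are examples. Quanta are counted by $\hat N=\hat n_1+\hat n_2$, where $\hat n_j=(\hat q_j^2+\hat p_j^2-1)/2$.

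The next criterion is a quantum form of the sharp Cramér–Wold theorem [16].

**Proposition.** *Let the field be nondegenerate on $I$. If $\rho$ has exponential tails and a state $\rho'$ has the same position distributions for $t\in I$, then $\rho'=\rho$. For analytic $B$, a set of times with a limit point in $I$ suffices. If the field is degenerate, there are two different states with a bounded number of quanta that have the same position distributions on $I$.*

*Proof.* The Husimi distribution of a state is the probability measure with characteristic function $\chi(k)e^{-k^2/4}$. Its projection on a vector $k$ is the distribution of $k\cdot\hat Q$ convolved with a normal law. For $\rho$ it therefore has a finite exponential moment.

In the nondegenerate case the planes span $\mathbb R^4$. The two Husimi distributions have equal projections on a basis chosen from these planes, so that of $\rho'$ also has a finite exponential moment. Hence $\chi-\chi'$ is real analytic on $\mathbb R^4$. Each homogeneous term of its Taylor series vanishes on the planes and is therefore zero. For analytic $B$, a polynomial that vanishes on $\Lambda(t)$ for a set of times with a limit point vanishes for all $t\in I$.

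Conversely, let a real form $F$ of degree $d$ vanish on the planes. Commutation with $\hat Q_j$ multiplies a characteristic function by a linear function of $k$. Taking $d$-fold commutators of the vacuum projector, we obtain an operator with characteristic function $i^dF(k)e^{-k^2/4}$. It is Hermitian, traceless and supported in the subspace $\hat N\le d$. Adding a small multiple of it to the normalized projector on this subspace gives a new state with the same distributions (4). ∎

Some condition on the tails is necessary. For a compact time interval, the union of the planes is closed and has measure zero. Take a nonzero real even test function supported outside this union. It is the characteristic function of a traceless Hermitian operator of trace class. The normalized positive and negative parts of this operator are orthogonal states with equal position distributions.

## *Charged particle moving in constant magnetic field or in circular solenoid*

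For $\kappa=0$, both $U$ and $V$ are scalar multiples of the same rotation. All the planes then lie on the quadric $k_1k_4=k_2k_3$, whatever $B(t)$ is. In particular, the Fock states $|n_1,n_2\rangle$ and $|n_2,n_1\rangle$ of [4] have the same position distributions at all times.

For general $\kappa$, consider a solution $r(t)$ of (2) on an interval where $B\ne0$. Introduce the scaled position, velocity and orbit center

$$\xi=\sqrt{|B|}\,r,\qquad\eta=\frac{\sqrt{|B|}}{B}\,\dot r,\qquad G=(\xi_1+\eta_2,\ \xi_2-\eta_1).$$

Put $s=\int B\,dt$ and $b=\dot B/B^2$. For $Y=(G_1,G_2,\eta_1,\eta_2)^T$, equation (2) becomes

$$\frac{dY}{ds}=(M_0+bM_1)Y,\qquad
M_0=\begin{pmatrix}0&0\\0&J\end{pmatrix},\quad
M_1=\frac12\begin{pmatrix}\kappa&0&0&-1-\kappa\\0&-\kappa&1-\kappa&0\\0&1+\kappa&\kappa&0\\\kappa-1&0&0&-\kappa\end{pmatrix}.\tag{5}$$

The linear forms that make up $\Lambda(t)$ are

$$\lambda\cdot\xi=\lambda_1G_1+\lambda_2G_2+\lambda_2\eta_1-\lambda_1\eta_2.\tag{6}$$

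In a constant nonzero field, $G$ is conserved and $\eta$ rotates. In the coordinates $Y(0)$ the planes then lie on the quadric $k_1^2+k_2^2=k_3^2+k_4^2$. The case $B=0$ is covered by the first paragraph. So nondegeneracy requires both $\kappa\neq0$ and a varying $B$.

## *Charged particle moving in varying field of non-circular solenoid*

**Theorem 1.** *Let $\kappa\ne0$, let $\vec E(t)$ be arbitrary, and let $I$ be any open interval.*

*(a) If $\beta\in C^1(I)$ is nonconstant, the field $B=\gamma\beta(t)$ is nondegenerate on $I$ for all real $\gamma$ outside a countable set.*

*(b) Let $B$ be analytic and nonconstant on $I$. It is nondegenerate if its analytic continuation is entire, or has a multiple pole, or extends along the real axis to $t=+\infty$ and has a finite nonzero limit there.*

*In all these cases the position distributions on $I$ determine every state with exponential tails among all states, and hence its tomogram in every frame.*

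Part (b) includes ramps, sinusoids, Gaussian pulses and $\tanh$-shaped switchings to a nonzero value, with no exceptional amplitudes. The last assertion follows from the Proposition.

*Proof of (a).* Pass to a subinterval $[t_0,t_1]$ on which $\beta\ne0$ and $\dot\beta\ne0$, and fix a degree $d$. The existence of a form of degree $d$ vanishing on the planes is a rank condition on a linear system whose coefficients are entire in $\gamma$. It therefore holds either on a discrete set of $\gamma$ or for all $\gamma$. It suffices to exclude the second possibility.

Suppose that such forms exist for all $\gamma$. Write them in the coordinates $Y(t_0)$ and normalize their coefficients. Along some sequence $\gamma\to+\infty$ they converge to a form $F\ne0$.

With $s=\gamma\int_{t_0}^t\beta\,dt'$, the vector $\tilde Y=e^{-sM_0}Y$ satisfies

$$\frac{d\tilde Y}{dt}=\frac{\dot\beta}{\beta}\,e^{-sM_0}M_1e^{sM_0}\,\tilde Y.$$

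The mean of $e^{-sM_0}M_1e^{sM_0}$ over $s$ is $\mathrm{diag}(\kappa/2,-\kappa/2,0,0)$. The coefficients are bounded, and by the Riemann–Lebesgue lemma their integrals converge uniformly to those of the averaged equation. Hence the fundamental matrix converges uniformly to $\mathrm{diag}(h,h^{-1},1,1)$, where $h=(\beta(t)/\beta(t_0))^{\kappa/2}$. This is a squeezing of the orbit center of the kind found in [7].

By (6), the plane $\Lambda(t)$ consists of the vectors

$$\big(h\lambda_1,\ h^{-1}\lambda_2,\ e^{-sJ}(\lambda_2,-\lambda_1)^T\big)+o(1).$$

Within a distance $O(1/\gamma)$ of any $t$, the phase $s$ takes every value modulo $2\pi$. So $F$ vanishes on the cones $h^{-2}k_1^2+h^2k_2^2=k_3^2+k_4^2$ for a whole interval of values of $h$. These cones fill an open set, so $F=0$, a contradiction. ∎

For part (b) we need three lemmas. From now on $B$ is analytic.

The matrices $Z=e^{-sJ/2}U$ and $Z_2=e^{-sJ/2}V$, with $s(0)=0$, solve

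$$\ddot Z+KZ=0,\qquad K=\tfrac14B^2-\tfrac12\kappa\dot B\,e^{-sJ/2}\sigma e^{sJ/2}.$$

The matrix $W=\dot ZZ^{-1}$ is symmetric at $t=0$ and obeys $\dot W=-K-W^2$, so it is always symmetric. Also $Z^T\dot Z_2-\dot Z^TZ_2=1$. For $\Sigma=U^{-1}V$ this gives

$$\dot\Sigma=Z^{-1}Z^{-T},\qquad\ddot\Sigma=-2Z^{-1}WZ^{-T},\qquad\dddot\Sigma=Z^{-1}(6W^2+2K)Z^{-T}.\tag{7}$$

Thus $\Sigma$ is symmetric and meromorphic near $I$. Away from its poles, $\Lambda(t)=\{(\lambda,\Sigma\lambda)\}$.

**Lemma 1.** *The field is degenerate if and only if $\mathbb C(\Sigma_{11},\Sigma_{12},\Sigma_{22})$ has transcendence degree at most one. Otherwise the functions*

$$f_c=\Sigma_{11}+c\Sigma_{12},\qquad g_c=\Sigma_{12}+c\Sigma_{22}$$

*are algebraically independent for all real $c$ with at most two exceptions.*

*Proof.* If the degree is at most one, the four components of $(\lambda,\Sigma\lambda)$ lie in a field of transcendence degree at most three. They satisfy a polynomial relation. By scaling $\lambda$, each homogeneous part of the relation vanishes on the planes.

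Suppose that the degree is at least two. In characteristic zero, elements of a field are algebraically independent exactly when their algebraic (Kähler) differentials are linearly independent. Hence

$$df_c\wedge dg_c=d\Sigma_{11}\wedge d\Sigma_{12}+c\,d\Sigma_{11}\wedge d\Sigma_{22}+c^2\,d\Sigma_{12}\wedge d\Sigma_{22}$$

vanishes for at most two values of $c$. For all other $c$ the functions $f_c,g_c$ are independent. Since $(1,c,f_c,g_c)\in\Lambda(t)$, a form vanishing on the planes vanishes on the hyperplane $k_2=ck_1$. There are infinitely many such hyperplanes, so the form is zero. ∎

The next lemma uses the matrix Schwarzian derivative, a classical invariant of ruled surfaces and of curves of Lagrangian planes [17], [18].

**Lemma 2.** *Let $\kappa\ne0$, and let $B$ be nonconstant and degenerate. Then $b$, $db/ds$ and the entries of a fundamental matrix of (5) belong to one field of transcendence degree one.*

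*Proof.* The function $z=\Sigma_{11}$ is nonconstant by (7). Put $\delta=\dot z$, and choose a point of $I$ where $B$, $\dot B$, $\delta$ and $\det U$ are nonzero. Let $\mathbb L$ be the field of meromorphic germs at this point that are algebraic over $\mathbb C(z)$. It is closed under $d/dz$, and by Lemma 1 it contains the entries of $\Sigma$.

From (7) we obtain

$$\mathcal S_t:=\dddot\Sigma\,\dot\Sigma^{-1}-\tfrac32(\ddot\Sigma\,\dot\Sigma^{-1})^2=2Z^{-1}KZ=\tfrac12B^2-\kappa\dot B\,U^{-1}\sigma U.\tag{8}$$

Let $\mathcal S_z$ be the same expression with derivatives taken in $z$. The chain rule shows that $\mathcal S_t-\delta^2\mathcal S_z$ is a scalar matrix. Taking traceless parts, we find that $\kappa\dot B\delta^{-2}U^{-1}\sigma U$ has entries in $\mathbb L$. Its square is the scalar $(\kappa\dot B/\delta^2)^2$. Since $\kappa\dot B\ne0$, both $\dot B/\delta^2$ and the entries of $U^{-1}\sigma U$ lie in $\mathbb L$.

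Put $\tilde U=\sqrt\delta\,U$, and let $u_1,u_2$ be its rows. By (7), $\tilde U^T\tilde U=(d\Sigma/dz)^{-1}$. Therefore

$$(u_1\pm u_2)^T(u_1\pm u_2)=\tilde U^T\tilde U\,(1\pm U^{-1}\sigma U)$$

has entries in $\mathbb L$. The diagonal entries are the squares of the components of $u_1\pm u_2$, so $\tilde U$ has entries in $\mathbb L$.

Since $W$ is symmetric, the antisymmetric part of $(d\tilde U/dz)\tilde U^{-1}$ is $BJ/(2\delta)$. Hence $B/\delta\in\mathbb L$. It follows that $b\in\mathbb L$ and that $d/ds=(\delta/B)\,d/dz$ preserves $\mathbb L$.

Finally, the $\xi$-components of four independent solutions form the matrix $\sqrt{|B|/\delta}\;\tilde U\,(1,\Sigma)$, and $\eta=d\xi/ds-b\xi/2$. All these entries lie in $\mathbb L$. ∎

**Lemma 3.** *Let $\kappa\ne0$. Suppose that along a sequence of points reached by analytic continuation of $B$,*

$$0\ne\frac{\dot B}{B^2}\to0,\qquad\frac{\ddot B}{B\dot B}\to\ell\in\mathbb C,\tag{9}$$

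*where $i\ell$ is not a nonzero rational number. Then the field is nondegenerate.*

*Proof.* Assume that it is degenerate. By (9), $b$ is nonconstant. By Lemma 2, $\varphi=db/ds$ and a fundamental matrix $Y$ of (5) are algebraic over $\mathbb C(b)$.

The irreducible relation between $b$ and $\varphi$ persists under continuation. We have $\varphi/b=\ddot B/(B\dot B)-2b$, so the sequence gives points of this algebraic curve tending to $(0,0)$. Infinitely many of them lie on one branch, and on that branch $\varphi=\ell b+o(b)$.

The branch embeds $\mathbb C(b,\varphi)$ in the field of Puiseux series in $b$. That field is algebraically closed, so the embedding extends to the entries of $Y$, and it commutes with $d/db$. We obtain an invertible matrix of Laurent series in some root of $b$ such that

$$\varphi\,Y'=(M_0+bM_1)Y,\qquad {}'=d/db.$$

Choose a basis in which $M_0=\mathrm{diag}(m_1,\dots,m_4)=\mathrm{diag}(i,-i,0,0)$. We construct a formal row $n=(1,n_2,n_3,n_4)$, with only positive powers of $b$ in $n_2,n_3,n_4$, satisfying

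$$\varphi n'+n(M_0+bM_1)=\mu n,\qquad\mu=i+b\,(nM_1)_1.$$

The first component holds identically. The others read

$$\varphi n_j'+(m_j-i)n_j=b\big[(nM_1)_1n_j-(nM_1)_j\big].$$

At order $b^m$, with $m>0$ rational, the new coefficient of $n_j$ is multiplied by $\ell m-i$ or $\ell m-2i$. All remaining terms contain only earlier coefficients. These multipliers are nonzero by hypothesis, so $n$ exists.

The row $nY$ is nonzero, and each of its components $f$ satisfies $\varphi f'=\mu f$. Let a nonzero component begin with $b^m$, where $m$ is rational. Comparing leading terms gives $\ell m=i$, contrary to the hypothesis. ∎

*Proof of (b).* For a nonconstant polynomial, (9) holds with $\ell=0$ as $t\to\infty$. At a pole $t_*$ of order $n\ge2$, both ratios in (9) are $O(|t-t_*|^{n-1})$, so again $\ell=0$.

For transcendental entire $B$ we use the Wiman–Valiron theorem [19]. It provides points $t_k\to\infty$ of maximum modulus on circles, and integers $1\le\nu_k\le\log^2|B(t_k)|$, such that

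$$B^{(j)}(t_k)/B(t_k)=(\nu_k/t_k)^j(1+o(1)),\qquad j=1,2.$$

Both ratios in (9) are then asymptotic to $\nu_k/(t_kB(t_k))$, which tends to zero. Lemma 3 applies in all three cases.

It remains to treat $B(t)\to B_\infty\ne0$. Suppose that the field is degenerate. Then $|s|\to\infty$, and $\int b\,ds=\log|B|+\text{const}$ converges. So $b$ is not a nonzero constant, and it is not zero because $B$ is nonconstant.

By Lemma 2, for large $t$ the pair $(b,\varphi)$ moves on a real algebraic curve. Lift this path to the real locus of the compact normalization of the curve, which is a finite union of circles. The meromorphic differential $\omega=db/\varphi$ pulls back to $ds$, so the path never stops or turns back.

If the path goes round a circle indefinitely, then $b$ is periodic in $s$. Convergence of $\int b\,ds$ then forces $b=0$, which is impossible. Otherwise the path tends to a point. This point is a pole of $\omega$ because $|s|\to\infty$, and a zero of $b$ because the integral converges. Since $db/b$ has only a simple pole there, $\varphi/b=(db/b)/\omega$ has a finite limit, and this limit is real. Lemma 3 gives a contradiction. ∎

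Exceptional amplitudes in part (a) do occur. For $\kappa=1$ and $B=2/(5t)$, $t>0$, equation (2) reduces to $\dot x=By+p$ and $\ddot y+B^2y=-Bp$ with constant $p$. All solutions are combinations of $1$, $t^{1/5}$, $t^{4/5}$ and $t$. By Lemma 1 this field is degenerate.

## *Coherent and Fock states determined by finitely many position distributions*

A Gaussian unitary is one that acts on $\hat Q$ by an affine symplectic map. The coherent and Fock states of [4] are images of the vacuum and of the joint eigenstates of $\hat n_1,\hat n_2$ under such unitaries. We recover them from moments, as is done for one mode in [20].

**Theorem 2.** *Let $B$ be analytic and nondegenerate on $I$, for example as in Theorem 1(b). For almost every choice of the instants in $I$, made independently of the state, position distributions determine the following among all states:*

- *every pure Gaussian state, in particular every coherent state, from 6 instants;*
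- *every Fock state, with any quantum numbers, from 15 instants;*
- *every pure or mixed state with at most $N$ quanta from $(N+2)(2N+3)$ instants.*

*The same holds for the images of these states under Gaussian unitaries. For any fields in (1), more than $N^2/8$ instants are needed to distinguish all states with at most $N$ quanta from each other.*

*Proof.* Fix $d\ge1$ and put $D=(d+1)(d+2)/2$. Choose $d+1$ values of $c$ allowed by Lemma 1. For each of them, the $D$ functions $f_c^jg_c^l$ with $j+l\le d$ are linearly independent. The determinant of their values at $t_1,\dots,t_D$ is therefore a nonzero meromorphic function of the instants. For almost every choice, all $d+1$ determinants are finite and nonzero.

Let a form $F$ of degree $d$ vanish on $\Lambda(t_1),\dots,\Lambda(t_D)$. The equations $F(1,c,f_c(t_m),g_c(t_m))=0$ then show that $F$ vanishes on $d+1$ distinct hyperplanes. Hence $F=0$. Multiplication by a power of $k_1$ gives the same conclusion in lower degrees.

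This property of the planes is invariant under linear changes of coordinates. We may therefore apply one Gaussian unitary to the given state $\rho$ and to a competing state $\rho'$, bringing $\rho$ to its standard form.

The planes span $\mathbb R^4$. As in the Proposition, the Husimi distribution of $\rho'$ has finite moments. For $n\le d$, the difference of the $n$-th moments of the two projections on $k$ is a form of degree $n$ in $k$. It vanishes on the planes, so it is zero. All Husimi moments through order $d$ thus agree, and so do the expectations of polynomials in $\hat n_1,\hat n_2$ of degree at most $d/2$.

For the vacuum take $d=2$ and use $\langle\hat N\rangle=0$. For a Fock state take $d=4$ and use

$$\big\langle(\hat n_1-n_1)^2+(\hat n_2-n_2)^2\big\rangle=0.$$

For a state with at most $N$ quanta take $d=2N+2$. The nonnegative operator $\hat N(\hat N-1)\cdots(\hat N-N)$ has zero expectation, so $\rho'$ also has at most $N$ quanta. Both characteristic functions are then $e^{-k^2/4}$ times polynomials of degree at most $2N$, and the moments fix these polynomials.

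For the lower bound, the Hermitian operators on the subspace $\hat N\le N$ form a real space of dimension $(N+1)^2(N+2)^2/4$. Restriction of the characteristic function to one plane supplies at most $(N+1)(2N+1)$ real coefficients. With fewer than

$$\frac{(N+1)(N+2)^2}{4(2N+1)}>\frac{N^2}{8}$$

instants, some nonzero Hermitian operator vanishes on all the planes. It is traceless, and it produces two indistinguishable states as in the Proposition. ∎

## *Conclusion*

In the setting of [4], the position distribution cannot distinguish even the Fock states $|n_1,n_2\rangle$ and $|n_2,n_1\rangle$. In a non-circular solenoid with any of the varying fields of Theorem 1, it determines the full tomogram of every state with exponential tails, however short the observation interval. For analytic fields among these, finitely many instants suffice for coherent states, Fock states and states with a bounded number of quanta. In the last case the number of instants has the optimal order.

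Two questions remain open. We have not listed all degenerate fields, although Lemmas 2 and 3 restrict them strongly. Also, the theorems concern exact distributions, and the sensitivity of the reconstruction to noise has not been estimated.

## *References*

[1] I.A. Malkin, V.I. Man'ko, Sov. Phys. JETP **28**, 527 (1969).

[2] I.A. Malkin, V.I. Man'ko, D.A. Trifonov, Phys. Rev. D **2**, 1371 (1970).

[3] S. Mancini, V.I. Man'ko, P. Tombesi, Phys. Lett. A **213**, 1 (1996).

[4] V.I. Man'ko, E.D. Zhebrak, arXiv:1204.3427.

[5] E.D. Zhebrak, arXiv:1209.4285.

[6] Ya.A. Korennoy, V.I. Man'ko, arXiv:1511.00364.

[7] V.V. Dodonov, V.I. Man'ko, P.G. Polynkin, Phys. Lett. A **188**, 232 (1994).

[8] V.V. Dodonov, M.B. Horovits, arXiv:2110.04811.

[9] Ph. Jaming, arXiv:1009.3418.

[10] B. Pineau, J.P.G. Ramos, M.A. Taylor, arXiv:2609.30511.

[11] F. Gori, M. Santarsiero, G. Guattari, J. Opt. Soc. Am. A **10**, 673 (1993).

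[12] M.G. Raymer, M. Beck, D.F. McAlister, Phys. Rev. Lett. **72**, 1137 (1994).

[13] R. Ziv, A. Patsyk, Y. Lumer, Y. Sagi, Y.C. Eldar, M. Segev, Phys. Rev. A **109**, 043318 (2024).

[14] A.S. Mouritzen, K. Mølmer, Phys. Rev. A **73**, 042105 (2006).

[15] V.V. Dodonov, V.I. Man'ko, *Invariants and the Evolution of Nonstationary Quantum Systems*, Proc. Lebedev Phys. Inst. **183** (Nova Science, 1989).

[16] J.A. Cuesta-Albertos, R. Fraiman, T. Ransford, J. Theor. Probab. **20**, 201 (2007).

[17] E.J. Wilczynski, *Projective Differential Geometry of Curves and Ruled Surfaces* (Teubner, 1906).

[18] A. Agrachev, I. Zelenko, J. Dyn. Control Syst. **8**, 93 (2002).

[19] W.K. Hayman, Canad. Math. Bull. **17**, 317 (1974).

[20] A. Wünsche, Phys. Rev. A **54**, 5291 (1996).
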